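# Distributed Synchronization of Heterogeneous Oscillators on Networks of Unknown Size and Topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Networked devices often keep time by locking their oscillators to one another. A controller of Mallada, Freeman, and Tang synchronizes heterogeneous nonlinear oscillators on any connected graph from almost every initial state, but it must be tuned to a bound on the number $n$ of oscillators, and its edge weights must be generic. No fixed phase comparator can do without such a bound. We show that an adaptive one can. A single design, with one adaptive gain per edge, achieves almost-global phase and frequency synchronization on every connected graph, for every $n$ and all positive weights. Convergence is exponential, the gains stay bounded, and the frequencies never leave their prescribed range. When a bound on $n$ is known, we also give a fixed comparator that needs no random weights, and we close the factor-of-two gap in the admissible width of fixed comparators.

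## I. Introduction

Sensor networks and communication systems need a shared sense of time, which they usually obtain by steering inexpensive local oscillators toward agreement. A protocol for this task should tolerate large differences between the oscillators. It should also work without global information about the network, since a device cannot know in advance how many others will be deployed with it.

The main obstacle is that phases live on a circle. Sinusoidal coupling has stable twisted states on long rings [3], a phenomenon that extends to other multiply connected manifolds [4]. Identical oscillators with this coupling do synchronize almost globally on sufficiently dense graphs; see [5], [6] for recent thresholds. For arbitrary graphs, Sarlette and Sepulchre [7] describe three remedies, all for identical agents. One can reshape the coupling function using a bound on $n$ (see also [2], [8]), randomize the interactions over time (see also [9]), or run a consensus algorithm on auxiliary vectors sent between neighbors [10]. Hybrid coupling rules give global synchronization of heterogeneous oscillators, but over a tree [11].

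The closest result to ours is that of Mallada, Freeman, and Tang [1], who combine a reshaped coupling with proportional-integral (PI) control. They allow arbitrary connected graphs, unknown nonlinear oscillators, and frequency constraints. Their coupling function must begin to decrease at a phase difference of at most $\pi/(n-1)$, so a bound on $n$ is part of the design. Their edge weights are drawn at random to avoid an unknown exceptional set.

In this paper we remove the bound on $n$ and allow all positive weights. We keep the oscillators and loop filter of [1] and change only the phase comparator. The new comparator is linear near zero, with a gain that grows while a phase error persists, and it is clipped by a fixed decreasing envelope. Both ingredients have precedents. Adaptive edge gains appear in [12] and, for Kuramoto oscillators, in [13], while couplings that are singular at zero, as our envelope is, appear in [14]. To our knowledge, however, no earlier controller meets the goal of [1] on all connected graphs without information about their size.

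Our main contribution is the convergence analysis. The energy function and the basic quadratic form in our instability argument are adapted from [1]. The rest of that proof does not carry over, because on trajectories that fail to synchronize some gains can diverge, at unrelated rates. We show that these trajectories split into clusters, and we prove a cone estimate, uniform in the diverging gains, which confines them to a set of measure zero.

## II. Notation and terminology

We write $\mathbb T=\mathbb R/2\pi\mathbb Z$, and $|\theta|\in[0,\pi]$ for the distance from $\theta\in\mathbb T$ to $0$. An angle near $0$ is identified with its representative in $(-\pi,\pi)$. Vector norms are Euclidean, $\mathbf 1\in\mathbb R^n$ is the vector of ones, and $\Pi$ is the orthogonal projection onto $\mathbf 1^\perp$.

The network is a simple undirected graph $\mathbb G$ with $n\ge2$ vertices and $m$ edges. After orienting the edges arbitrarily, we let $B$ be the incidence matrix, with $+1$ at the head and $-1$ at the tail of each edge. For a phase vector $\varphi\in\mathbb T^n$, the phase differences are $\theta=B^T\varphi\in\mathbb T^m$, and $\delta\varphi=\max_{i,j}|\varphi_i-\varphi_j|$.

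## III. Problem statement and results

We use the design goal of [1].

**Definition 1.** A network achieves *almost-global synchronization within* an interval $\mathcal I$ if, from almost every initial state (controller states included), the following hold:

- all frequencies $\dot\varphi_i(t)$ converge to a common constant $\omega^\star\in\mathcal I$;
- $\delta\varphi(t)\to0$;
- $\dot\varphi_i(t)\in\mathcal I$ for all $i$ and all $t\ge0$;
- all controller states are bounded for $t\geq 0$.

### A. Oscillators, loop filters, and fixed comparators

Oscillator $i$ obeys $\dot\varphi_i=\chi_i(u_i)$ for an unknown function $\chi_i$. Its PI loop filter turns a phase error $e_i$ into the input $u_i=\zeta(\gamma_i+e_i)$, where $\gamma_i$ is an integrator state. With $\sigma_i=\chi_i\circ\zeta$, this gives

$$\dot\varphi_i=\sigma_i(\gamma_i+e_i),\qquad \dot\gamma_i=c_ie_i. \tag{1}$$

The constants $c_i>0$ are unknown, because the vertices have no common clock. As in [1], we assume:

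**(A1)** $\mathbb G$ is connected.

**(A2)** Each $\chi_i$ is $C^1$, with positive derivative, on an open interval $\mathcal U$.

**(A3)** The map $\zeta:\mathbb R\to\mathcal U$ is $C^1$ with positive derivative, and the ranges $\sigma_i(\mathbb R)$ lie in $\mathcal I$ and have a common point.

A *fixed comparator* with coupling function $f:\mathbb T\to\mathbb R$ and weights $a_k>0$ produces

$$e_i=\sum_{k=\{i,j\}}a_kf(\varphi_j-\varphi_i), \tag{2}$$

where the sum is over the edges at $i$. Theorem 2 of [1] states that (1)–(2) achieves almost-global synchronization under (A1)–(A3) and three further conditions:

**(F1)** $f$ is $C^1$ and odd, with $f'(\theta)>0$ for $|\theta|<b$ and $f'(\theta)<0$ for $|\theta|>b$.

**(F2)** $0<b\le\pi/(n-1)$.

**(F3)** The weight vector avoids a certain set of measure zero.

### B. Example: the ring

The following familiar argument (compare [1], [3], [4]) shows that no fixed comparator works for all $n$. Let $f\not\equiv0$ be $C^1$ and odd. Then $f'(\alpha)>0$ at some nonzero angle $\alpha=2\pi q/n$, with $q$ an integer and $n\ge3$. On the ring with $n$ vertices and unit weights, the twisted configuration $\varphi_i=i\alpha$ has $e=0$.

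The vector $-e$ is the gradient of a potential, whose Hessian at this configuration is $f'(\alpha)BB^T$. The configuration is therefore a strict local minimum modulo rotation. The Lyapunov function of [1, Sec. IV-A] is this potential plus a function of $\gamma$ with minimum zero. Hence an open set of initial states stays near the twisted configuration forever. The energy barrier persists under small changes of the weights, so random weights do not remove it. In particular, every $f$ satisfying (F1) with $b>2\pi/n$ fails on the ring with $n\geq 3$ vertices.

### C. The adaptive phase comparator

Identify $\mathbb T\setminus\{0\}$ with $(0,2\pi)$ and define the *envelope*

$$g(\theta)=\frac{\cos(\theta/2)}{\sqrt{\sin(\theta/2)}}. \tag{3}$$

It is smooth and odd on $\mathbb T\setminus\{0\}$. It satisfies $g'<0$, $g(0^+)=\infty$, and $\int_0^\pi g=4$.

Fix a smooth nondecreasing function $\operatorname{sat}$ on $[0,\infty)$ with $\operatorname{sat}(s)=s$ for $s\le\frac12$ and $\operatorname{sat}(s)=1$ for $s\ge2$. For a gain $\kappa>0$, set

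$$f(\theta,\kappa)=g(\theta)\operatorname{sat}\!\Big(\frac{\kappa\theta}{g(\theta)}\Big),\qquad 0<\theta<\pi, \tag{4}$$

and extend $f$ to an odd function of $\theta\in\mathbb T$. For $0<\theta<\pi$ we have $0\le f\le g$ and $\partial f/\partial\kappa\ge0$, and

$$\begin{aligned}
f&=\kappa\theta&&\text{if }\kappa\theta\le g(\theta)/2,\\
f&\ge g(\theta)/2&&\text{if }\kappa\theta\ge g(\theta)/2,\\
f&=g(\theta)&&\text{if }\kappa\theta\ge2g(\theta).
\end{aligned} \tag{5}$$

Thus $f=\kappa\theta$ near $\theta=0$ and $f=g$ near $\theta=\pi$, so $f$ is smooth on $\mathbb T\times(0,\infty)$.

We give each edge $k=\{i,j\}$ its own gain $\kappa_k$ and replace (2) by

$$\begin{aligned}
e_i&=\sum_{k=\{i,j\}}a_kf(\varphi_j-\varphi_i,\kappa_k),\\
\dot\kappa_k&=\lambda_k(\dot\varphi_i,\dot\varphi_j)\,\big[1-\cos(\varphi_j-\varphi_i)\big].
\end{aligned} \tag{6}$$

If an edge holds a nonzero phase difference, its gain rises until that difference lies on the decreasing part of the comparator. Nothing in (3)–(6) depends on $n$.

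### D. Assumptions and main result

Our only new assumption concerns quantities chosen by the designer.

**(A4)** The weights $a_k$ are positive. Each rate $\lambda_k:\mathbb R^2\to[0,\infty)$ is Lipschitz and is positive away from the origin.

**Theorem 2.** *Assume (A1)–(A4), and consider the system (1), (6) on $\mathbb T^n\times\mathbb R^n\times(0,\infty)^m$.*

*(a) From every initial state, the solution exists for all $t\ge0$, the vector $\gamma$ converges, and the frequencies stay in $\mathcal I$ and converge to a common $\omega^\star\in\mathcal I$.*

*(b) From almost every initial state, $\delta\varphi$ and each $\dot\varphi_i-\omega^\star$ tend to zero exponentially, and every gain $\kappa_k$ has a finite limit.*

*In particular, the network achieves almost-global synchronization within $\mathcal I$.*

The exponential bounds depend on the initial state. The word "almost" is needed, since two antipodal oscillators with equal frequencies remain antipodal.

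The two ends of an edge must use the same gain. There are two ways to arrange this without a common clock.

*Exchanging phases only.* Take $\lambda_k=|\dot\varphi_i|+|\dot\varphi_j|$. Then

$$\kappa_k(t)=\kappa_k(0)+\int_0^t\big[1-\cos(\varphi_j-\varphi_i)\big]\big(|d\varphi_i|+|d\varphi_j|\big).$$

The integral does not depend on how time is parametrized, so both ends can compute it from the phases they already share. They need only start together from an agreed value $\kappa_k(0)$. If these values are drawn independently from probability densities, then by Tonelli's theorem, with probability one, (b) holds for almost every $(\varphi(0),\gamma(0))$. This initial agreement takes the place of the agreement on a random weight in [1].

*Exchanging one more scalar.* Let each end $i$ integrate $c_i[1-\cos(\varphi_j-\varphi_i)]$ from its own positive initial value, and let $\kappa_k$ be the sum of the two results. This is (6) with $\lambda_k=c_i+c_j$, and it needs no agreement on initial values.

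### E. Fixed comparators: networks of known size

When a bound on $n$ is available, each of (F2) and (F3) can be improved without adaptation.

**Theorem 3.** *Assume (A1)–(A3). The system (1)–(2) achieves almost-global synchronization within $\mathcal I$ in each of the following cases.*

*(a) We have $n\le\bar n$, the weights are arbitrary in an interval $[a_-,a_+]\subset(0,\infty)$, and $f=f(\cdot,\kappa)$ is given by (4), with a constant $\kappa$ above a threshold that depends only on $\bar n$, $a_-$, and $a_+$.*

*(b) The weight vector avoids a set of measure zero, and $f$ satisfies (F1) with $0<b<2\pi/n$ and, as a $2\pi$-periodic function on $\mathbb R$,*

$$sf'(s)<f(s)\qquad\text{for }0<s\le(n-1)b. \tag{7}$$

*Functions as in (b) exist for every $b\in(0,2\pi/n)$.*

Part (a) involves no random choice; for example, all weights may equal one. By Section III-B, the constant $2\pi/n$ in part (b) cannot be increased. This closes the factor-of-two gap noted in [1].

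## IV. Proof of Theorem 2

Let $A=\operatorname{diag}(a_k)$, $C=\operatorname{diag}(c_i)$, $F_k=f(\theta_k,\kappa_k)$, and $\Sigma(y)=(\sigma_i(y_i))_i$. Then

$$\dot\varphi=\Sigma(\gamma+e),\qquad\dot\gamma=Ce,\qquad e=-BAF. \tag{8}$$

The full vector field, including the gain equations, is locally Lipschitz. The frequency constraint follows from (A3). Since $\mathbf 1^Te=0$, the quantity $\mathbf 1^TC^{-1}\gamma$ is conserved.

Choose constants $M$, $\vartheta\in(0,\pi)$, and $\bar\kappa$ with

$$M\ge\frac{\sqrt n+g(\pi/n)\sum_ka_k}{\min_ka_k},\qquad g(\vartheta)>2M,\qquad\bar\kappa=\frac{4g(\vartheta/2)}{\vartheta}. \tag{9}$$

The next lemma, proved in Appendix A, says that large comparator outputs cannot cancel at every vertex, whatever the gains are.

**Lemma 4.** *(a) If $\|e\|\le1$, then every edge with $|\theta_k|\le\vartheta$ satisfies $F_k=\kappa_k\theta_k$ and $|\theta_k|\le M/\kappa_k$.*

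*(b) If $\kappa_k\ge\bar\kappa$ and $|\theta_k|\ge\vartheta/2$, then $F_k=g(\theta_k)$.*

### A. Global Lyapunov function

Define

$$\Psi(\theta,\kappa)=4-\int_{|\theta|}^\pi f(s,\kappa)\,ds.$$

This function is smooth and nonnegative, and $\partial\Psi/\partial\theta=f$. Because it is normalized at $\pi$, we also have $\partial\Psi/\partial\kappa\le0$, so adaptation can only lower the energy. Choose $\varpi\in\bigcap_i\sigma_i(\mathbb R)$ and set

$$U=\sum_ka_k\Psi(\theta_k,\kappa_k)+\sum_i\frac1{c_i}\int_{\sigma_i^{-1}(\varpi)}^{\gamma_i}[\sigma_i(s)-\varpi]\,ds.$$

The second sum, which comes from [1], is a nonnegative proper function of $\gamma$. Using $\dot\kappa_k\ge0$ and $\mathbf 1^Te=0$, we obtain

$$\dot U\le-P,\qquad P=\sum_ie_i\,[\sigma_i(\gamma_i+e_i)-\sigma_i(\gamma_i)].$$

Every term of $P$ is nonnegative. Thus, on the maximal forward interval of existence, $\gamma$ stays in a compact set and $P$ is integrable.

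Let $K$ be a Lipschitz constant for all the $\sigma_i$ within distance one of this compact set. For $0<\varepsilon\le1$, let $K_\varepsilon>0$ be a lower bound for all $|\sigma_i(\gamma_i\pm\varepsilon)-\sigma_i(\gamma_i)|$ on the set. Treating the cases $|e_i|\le\varepsilon$ and $|e_i|>\varepsilon$ separately gives

$$|e_i|\le\varepsilon+P/K_\varepsilon,\qquad|\dot\varphi_i-\sigma_i(\gamma_i)|\le K\varepsilon+P/\varepsilon. \tag{10}$$

By (10) and (A4), $\dot\kappa_k$ is at most a constant multiple of $1+P$. The gains are nondecreasing and cannot escape in finite time, so the solution exists for all $t\ge0$. Since $\varepsilon$ is arbitrary, (10) also shows that for every $T>0$,

$$\lim_{t\to\infty}\int_t^{t+T}\big(\|e\|+\|\dot\varphi-\Sigma(\gamma)\|\big)\,d\tau=0. \tag{11}$$

### B. Global analysis: frequency synchronization

We first show that $\gamma$ converges. Let $\gamma^\star$ be a limit point of $\gamma$, and choose $t_l\to\infty$ with $\gamma(t_l)\to\gamma^\star$ and $\varphi(t_l)\to\varphi^\star$. Put $v=\Sigma(\gamma^\star)$. By (8) and (11), on each interval $0\le\tau\le T$ we have $\gamma(t_l+\tau)\to\gamma^\star$ uniformly and $\dot\varphi(t_l+\tau)\to v$ in $L^1$. Hence $\varphi(t_l+\tau)\to\varphi^\star+\tau v$ uniformly.

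Suppose $v_i\ne v_j$ for an edge $k=\{i,j\}$. Take $T=2\pi/|v_i-v_j|$, so that the limiting phase difference makes one full turn. Then

$$\kappa_k(t_l+T)-\kappa_k(t_l)\to T\lambda_k(v_i,v_j)>0,$$

and therefore $\kappa_k\to\infty$. There is also an interval $J\subset[0,T]$ of positive length such that $\vartheta/2\le|\theta_k|\le\vartheta$ on $t_l+J$ for all large $l$. Once $M/\kappa_k<\vartheta/2$, Lemma 4(a) forces $\|e\|>1$ throughout $t_l+J$. This contradicts (11).

By (A1), then, $v=\omega^\star\mathbf 1$ for some $\omega^\star\in\mathcal I$. Conservation gives

$$\sum_i\sigma_i^{-1}(\omega^\star)/c_i=\mathbf 1^TC^{-1}\gamma(0). \tag{12}$$

The left side is strictly increasing in $\omega^\star$. The limit point is therefore unique, and $\gamma\to\gamma^\star$.

Next we show that $e\to0$. We have no bound on $\dot e$, so we use a one-sided estimate. Define

$$E(t)=\sum_i\int_{\gamma_i^\star}^{\gamma_i(t)+e_i(t)}[\sigma_i(s)-\omega^\star]\,ds,$$

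which is a positive definite proper function of $\gamma+e-\gamma^\star$. Consider times at which $\|e\|<1$ and every unbounded gain already exceeds $\bar\kappa$. At such times $\dot\varphi$, $\dot\gamma$, and $\dot\kappa$ are uniformly bounded. Moreover, $\dot F_k=p_k\dot\theta_k+O(1)$ for some $p_k\ge0$:

- If $\kappa_k$ is bounded, take $p_k=0$, since $f$ is smooth and its arguments stay in a compact set.
- If $\kappa_k$ is unbounded and $|\theta_k|>\vartheta/2$, then $F_k=g(\theta_k)$ at nearby times. Take $p_k=0$.
- Otherwise $F_k=\kappa_k\theta_k$ at nearby times, by Lemma 4(a). Take $p_k=\kappa_k$.

Since $B^T\mathbf 1=0$, there is a constant $K_1>0$ such that, at all these times,

$$\dot E=(\dot\varphi-\omega^\star\mathbf 1)^T(Ce-BA\dot F)=-\sum_ka_kp_k\dot\theta_k^2+O(1)\le K_1.$$

Let $\varepsilon>0$ be so small that $E\le2\varepsilon$ implies $\|e\|<1$ at all large times. By (11) and the convergence of $\gamma$, for large $t$ the interval $[t-\varepsilon/K_1,t]$ contains a time at which $E<\varepsilon$. From there $E$ cannot reach $2\varepsilon$ by time $t$. Thus $E\to0$, so $e\to0$ and $\dot\varphi\to\omega^\star\mathbf 1$. This proves part (a).

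### C. Structure of the limit configuration

By (12), the initial states with $\omega^\star=0$ have measure zero. From now on we assume $\omega^\star\ne0$, so each rate $\lambda_k$ has a positive limit.

If $\kappa_k$ is bounded, then $1-\cos\theta_k$ is integrable and uniformly continuous in time, so $\theta_k\to0$. If $\kappa_k$ is unbounded, Lemma 4(a) and continuity show that either $\theta_k\to0$ or $|\theta_k|>\vartheta$ for all large $t$. Each edge is therefore of one of two kinds:

- *locked:* $\theta_k\to0$, and $F_k=\kappa_k\theta_k$ for large $t$;
- *broken:* $\kappa_k\to\infty$, and $|\theta_k|>\vartheta$ and $F_k=g(\theta_k)$ for large $t$.

The gain of a locked edge may also diverge. The *clusters* are the connected components of the graph formed by all vertices and the locked edges. Phase differences within a cluster tend to zero, so an edge is broken exactly when it joins two different clusters.

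We claim that $\theta(t)$ converges. For large $t$, represent the locked angles in $(-\pi,\pi)$ and the broken angles in $[\vartheta,2\pi-\vartheta]$. These representatives are bounded and have derivative $B^T\dot\varphi$. Any two limit points thus satisfy $\theta'-\theta''=B^Tx$ for some $x\in\mathbb R^n$, and this difference vanishes on locked edges. Hence

$$-x^Te(t)=\sum_{k\text{ broken}}a_k(\theta'_k-\theta''_k)\,g(\theta_k(t)).$$

The left side tends to zero. Passing to each of the two limit points and subtracting gives

$$\sum_{k\text{ broken}}a_k(\theta'_k-\theta''_k)\,[g(\theta'_k)-g(\theta''_k)]=0.$$

Since $g$ is strictly decreasing, $\theta'=\theta''$. We call the limit $\theta^\star$.

Finally, define the signed Laplacian

$$L(t)=BA\operatorname{diag}(\ell_k(t))B^T,\qquad
\ell_k(t)=\begin{cases}\kappa_k(t),&k\text{ locked},\\ g'(\theta_k^\star),&k\text{ broken}.\end{cases} \tag{13}$$

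By (6), $\dot L$ is positive semidefinite and tends to zero. We also put $D=\operatorname{diag}(\sigma_i'(\gamma_i^\star))$ and $G=DC^{-1}$, which are diagonal and positive definite.

### D. Local analysis: phase synchronization

We first show that almost no trajectory has a broken edge. Write $\xi=(\theta,\gamma,e)$, so that $\xi(t)\to\xi^\star=(\theta^\star,\gamma^\star,0)$. For an open set $\mathcal O\subset\mathbb T^m\times\mathbb R^{2n}$, let $\mathcal S(\mathcal O)$ be the set of states from which $\xi$ remains in $\mathcal O$ for all $t\ge0$. This set is a countable intersection of open sets, and hence measurable. The following lemma is proved in Appendix B.

**Lemma 5.** *Suppose a trajectory with $\omega^\star\ne0$ has a broken edge. Then $\xi^\star$ has an open neighborhood $\mathcal O$ such that, for all large $T$, the state at time $T$ is not a Lebesgue density point of $\mathcal S(\mathcal O)$.*

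Fix a countable base $\{\mathcal O_j\}$ for the topology of $\mathbb T^m\times\mathbb R^{2n}$. Let $\mathcal Z_j$ consist of the points of $\mathcal S(\mathcal O_j)$ that are not density points of that set. By the Lebesgue density theorem, $\mathcal Z=\bigcup_j\mathcal Z_j$ has measure zero.

Given a trajectory as in Lemma 5, choose $j$ with $\xi^\star\in\mathcal O_j\subset\mathcal O$. At a large integer time $T$, its state belongs to $\mathcal S(\mathcal O_j)\subset\mathcal S(\mathcal O)$, and hence to $\mathcal Z_j$. The time-$T$ map of the flow is injective with a locally Lipschitz inverse, so the preimage of $\mathcal Z$ under it has measure zero. Taking the union over integers $T$, we conclude that all edges are locked on almost every trajectory.

It remains to prove exponential convergence when all edges are locked. For large $t$ the small real angles $\theta_k$ have signed sum zero around every cycle. Thus $\theta=B^Tx$ for a unique $x\in\mathbf 1^\perp$, and $e=-Lx$. With $y=\gamma-\gamma^\star$, the mean value theorem gives

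$$\dot x=\Pi\bar D(t)(e+y),\qquad\dot y=Ce,\qquad\bar D(t)\to D.$$

By conservation, $C^{-1}y\in\mathbf 1^\perp$. Since the gains are nondecreasing, the eigenvalues of $L$ on $\mathbf 1^\perp$ are at least some fixed $\nu_0>0$. Therefore

$$\nu_0\|x\|^2\le x^TLx\le\|e\|^2/\nu_0. \tag{14}$$

For small $\mu>0$, the function

$$\Upsilon_0=x^TLx+y^TGy-2\mu\,x^TC^{-1}y$$

lies between two fixed positive multiples of $x^TLx+\|y\|^2$. Using $\dot L\to0$ and (14), we find

$$\dot\Upsilon_0=-2e^TDe-2\mu\,y^TGy-2\mu\,y^TGe+2\mu\,x^TLx+o(\|e\|^2+\|y\|^2).$$

Now $-2y^TGe\le y^TGy+e^TGe$. So if $\mu$ is small enough, (14) gives constants $K_2,K_3>0$ such that, for large $t$,

$$\dot\Upsilon_0\le-K_2(\|e\|^2+\|y\|^2)\le-K_3\Upsilon_0.$$

Thus $x$, $y$, and $\delta\varphi$ decay exponentially. Then $\dot\kappa_k=O(\theta_k^2)$ is integrable, so the gains converge and $L$ is bounded. It follows that $e=-Lx$ and $\dot\varphi-\omega^\star\mathbf 1=\bar D(e+y)$ also decay exponentially. This proves part (b). ∎

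## V. Proof of Theorem 3

For a fixed comparator, put $H=BA\operatorname{diag}(f'(\theta_k))B^T$. We use two facts established in [1].

**Lemma 6** ([1, Sec. IV and App. A]). *Assume (A1)–(A3), and let $f$ be $C^1$ and odd with $f'(0)>0$.*

*(a) Suppose that at every zero of $e$ the matrix $H$ is nonsingular on $\mathbf 1^\perp$, and that it has a negative eigenvalue at every such zero with $\theta\ne0$. Then (1)–(2) achieves almost-global synchronization within $\mathcal I$.*

*(b) If $f$ vanishes only at $0$ and $\pi$, and $f'(\pi)\ne0$, then the nonsingularity condition holds for almost every weight vector.*

Part (a) is the argument of [1, Sec. IV], in which the shape of $f$ and the choice of weights enter only through the conclusions of Theorems 4 and 7 of that paper. Part (b) is its Theorem 4, stated with the hypotheses that its proof uses.

### A. Arbitrary weights

Choose the constants (9) to be valid for all graphs with $n\le\bar n$ and all weights in $[a_-,a_+]$. Let $\kappa>\max\{\bar\kappa,\bar nM/\vartheta\}$, and consider a zero of $e$.

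Call an edge *tight* if $|\theta_k|\le M/\kappa$. On a tight edge $f'(\theta_k)=\kappa$, by (5) and (9). By Lemma 4, every other edge has $|\theta_k|>\vartheta$ and $f'(\theta_k)=g'(\theta_k)<0$. Hence $H=\kappa H_1-H_2$, where $H_1$ is the Laplacian of the tight edges with weights $a_k$, and $H_2$ is the Laplacian of the other edges with weights $a_k|g'(\theta_k)|$.

The norm of $H_2$ is bounded above, and the positive eigenvalues of $H_1$ are bounded away from zero, in terms of $\bar n$ and $a_\pm$ alone. Consider the splitting

$$\mathbf 1^\perp=\operatorname{range}H_1\oplus(\ker H_1\cap\mathbf 1^\perp).$$

For $\kappa$ above a threshold depending only on $\bar n$ and $a_\pm$, the quadratic form of $H$ is positive definite on the first summand. By (A1), it is negative definite on the second. So $H$ is nonsingular on $\mathbf 1^\perp$, and it has a negative eigenvalue unless the tight edges connect all vertices.

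In the latter case $\delta\varphi\le\bar nM/\kappa<\vartheta$, so every edge is tight. The signed sum of the real angles around a cycle is then a multiple of $2\pi$ of size less than $\vartheta$, and so it vanishes. Thus $\theta=B^Tx$ for some $x\in\mathbb R^n$, and

$$0=-x^Te=\kappa\sum_ka_k\theta_k^2.$$

Hence $\theta=0$, and Lemma 6(a) proves Theorem 3(a).

### B. The optimal width

Under (F1) with $0<b<\pi$, Lemma 6(b) applies. We therefore need only find a negative direction of $H$ at each zero of $e$ with $\theta\ne0$. List the phases in cyclic order. The $n$ gaps between consecutive phases add up to $2\pi>nb$, so at least one gap exceeds $b$.

If two gaps exceed $b$, we use the cut argument of [2]. The two gaps split the vertices into two nonempty sets, and every edge between the sets has $|\theta_k|>b$. The indicator vector $x$ of either set then satisfies $x^THx<0$.

If only one gap exceeds $b$, cut the circle in that gap. This lifts $\varphi$ to a vector $x\in\mathbb R^n$ whose entries differ by at most $(n-1)b$. Put $s=B^Tx\ne0$. By (7) and oddness,

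$$x^THx=\sum_ka_ks_k^2f'(s_k)<\sum_ka_ks_kf(s_k)=-x^Te=0.$$

In both cases Lemma 6(a) applies.

For existence we use the piecewise-polynomial functions of [1]. Given a positive integer $p$ and $\beta\in[b,\pi)$, let $f(0)=0$, let $f'(s)=1-(s/b)^p$ on $[0,\beta]$, and let $f'=f'(\beta)$ on $[\beta,\pi]$. Then

$$f(\pi)=\pi-(\beta/b)^p\Big(\pi-\beta+\frac\beta{p+1}\Big).$$

Since $b<2\pi/n$, we can fix $\beta_1$ with $b<\beta_1<\min\{\pi,2\pi-(n-1)b\}$. The displayed value is positive at $\beta=b$, and for large $p$ it is negative at $\beta=\beta_1$. Choose $\beta\in(b,\beta_1)$ for which it vanishes.

The odd periodic extension of $f$ then satisfies (F1). Its derivative is strictly decreasing near $0$ and nonincreasing on $[0,2\pi-\beta]$, an interval that contains $[0,(n-1)b]$. This gives (7). ∎

## VI. Concluding remarks

Almost-global synchronization of heterogeneous nonlinear oscillators requires no knowledge of the size or topology of the network. One adaptive gain per edge suffices, whereas every fixed $C^1$ odd comparator fails on some ring.

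Like [1], our analysis assumes no noise or delay. It also gives no bound on the length of the transient or on the final gains. In the implementation that exchanges only phases, the two copies of each gain must start from the same value, and we do not know whether unequal copies can be tolerated.

## Appendix

### A. Proof of Lemma 4

Suppose $\|e\|\le1$. We first show that $|F_k|\le M$ on every edge. Reorient the edges so that every $\theta_k$ lies in $[0,\pi]$. This leaves $e$ unchanged and makes every $F_k$ nonnegative. Call an edge *short* if $0<\theta_k<\pi/n$. Every other edge has $F_k\le g(\pi/n)\le M$.

The short edges contain no directed cycle, because the angles on such a cycle would add up to a multiple of $2\pi$ lying in $(0,\pi)$. Fix a short edge $k$, and let $Q$ consist of its head and all vertices reachable from its head along directed short edges. Then $k$ enters $Q$, and no short edge leaves $Q$. Therefore

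$$\sqrt n\ge-\sum_{i\in Q}e_i=\sum_{l\text{ entering }Q}a_lF_l-\sum_{l\text{ leaving }Q}a_lF_l\ge a_kF_k-g(\pi/n)\sum_la_l.$$

By (9), $F_k\le M$.

Now let $0<\theta_k\le\vartheta$. If $\kappa_k\theta_k\ge g(\theta_k)/2$, then (5) gives $F_k\ge g(\vartheta)/2>M$, which is impossible. So (5) gives $\kappa_k\theta_k=F_k\le M$. The case $\theta_k=0$ is immediate, and (a) follows.

Under the hypotheses of (b) we have $\kappa_k|\theta_k|\ge2g(\vartheta/2)\ge2g(|\theta_k|)$. The claim follows from (5) and oddness. ∎

### B. Proof of Lemma 5

We compare the given trajectory with a nearby one, and show that they must separate if their difference lies in a certain open cone. Throughout, $L(t)$ and the division into locked and broken edges refer to the given trajectory.

*A spectral gap.* Let $v$ be the indicator vector of a cluster. There are at least two clusters, so by (A1) and (13) the number $v^TL(t)v$ is a negative constant. Since $\dot L\ge0$, the ordered eigenvalues of $L(t)$ are nondecreasing. They have limits in $(-\infty,\infty]$, and the smallest limit is negative. Let $-\nu$ be the largest negative limit.

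Let $\rho\in(0,1)$ be a parameter to be fixed below. For large $t$, each eigenvalue of $L(t)$ is either at most $-\nu$ or at least $-\rho^2/2$. Hence, for large $t$ and all $x\in\mathbb R^n$,

$$-x^TLx\le\frac{\|Lx\|^2}{\nu}+\frac{\rho^2}2\|x\|^2,\qquad\|\dot L\|\le\rho^3. \tag{15}$$

*The difference of two trajectories.* Let $\mathcal O$ be the open ball of radius $r<\min\{1,\vartheta/2\}$ about $\xi^\star$. Take any $T$ so large that, for $t\ge T$, we have $\xi(t)\in\mathcal O$, the bounds (15) hold, and every broken edge has $\kappa_k>\bar\kappa$.

Consider a second trajectory, marked by tildes, whose state at time $T$ lies in $\mathcal S(\mathcal O)$ and is close to that of the first. In particular, we require $\tilde\kappa_k(T)>\bar\kappa$ on broken edges. Lift $\tilde\varphi-\varphi$ continuously to $\mathbb R^n$, starting from its small representative at time $T$, and set

$$x=\Pi(\tilde\varphi-\varphi),\quad y=\tilde\gamma-\gamma,\quad z=(\tilde\kappa_k-\kappa_k)_{k\text{ locked}},\quad\eta=\tilde e-e,\quad w=-Lx.$$

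Both $\theta$ and $\tilde\theta$ stay within $r$ of $\theta^\star$. So $B^Tx$ remains the small representative of $\tilde\theta-\theta$, and $x$ is bounded. Applying Lemma 4 to both trajectories gives, for $t\ge T$,

$$\tilde F_k-F_k=\begin{cases}\kappa_k(B^Tx)_k+\tilde\theta_kz_k,&k\text{ locked},\\ g(\tilde\theta_k)-g(\theta_k),&k\text{ broken}.\end{cases}$$

The possibly unbounded terms $\kappa_k(B^Tx)_k$ cancel exactly in $\eta-w$. On locked edges $|\tilde\theta_k|<r$, and on broken edges $g'$ is continuous at $\theta_k^\star$. Also, on locked edges both $1-\cos$ and its derivative are at most $r$ in size, while the rates $\lambda_k$ are bounded and Lipschitz. Thus, if $r$ is small enough in terms of $\rho$, the mean value theorem gives

$$\begin{gathered}
\dot x=\Pi\bar D(t)(\eta+y),\qquad\|\bar D-D\|\le\rho,\qquad\dot y=C\eta,\\
\|\eta-w\|\le\rho^2(\|x\|+\|z\|),\qquad\|\dot z\|\le\rho(\|x\|+\|y\|+\|\eta\|).
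\end{gathered} \tag{16}$$

This choice of $r$ does not depend on $T$ or on the second trajectory.

*The cone.* Define

$$\Upsilon=x^TLx+y^TGy+\rho^2(\|x\|^2+\|z\|^2).$$

Its first two terms correspond to the Chetaev function of [1, App. B]. By (15),

$$y^TGy+\frac{\rho^2}2(\|x\|^2+\|z\|^2)-\Upsilon\le\frac{\|w\|^2}\nu. \tag{17}$$

Suppose $\Upsilon<0$ at some time $t\ge T$. In what follows, implied constants depend only on $C$, $D$, and $\nu$. By (17), the quantities $\|y\|$, $\rho\|x\|$, and $\rho\|z\|$ are $O(\|w\|)$. Then (16) shows that $\eta=w+O(\rho\|w\|)$, and that $\dot x$ and $\dot z$ are $O(\|w\|)$. Using $\Pi w=w$, $GC=D$, and (15), we obtain

$$\begin{aligned}
\dot\Upsilon&=-2w^T\bar D(\eta+y)+2y^TD\eta+x^T\dot Lx+2\rho^2(x^T\dot x+z^T\dot z)\\
&=-2w^TDw+O(\rho\|w\|^2).
\end{aligned}$$

Let $d>0$ be the smallest diagonal entry of $D$, and fix $\rho$ so that the error term is at most $d\|w\|^2$. This choice determines $r$ and $\mathcal O$. By (17),

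$$\dot\Upsilon\le-d\|w\|^2\le d\nu\,\Upsilon\qquad\text{whenever }\Upsilon<0.$$

If $\Upsilon(T)<0$, it follows that $\Upsilon(t)\to-\infty$. This is impossible, because $\Upsilon(t)\ge x(t)^TL(T)x(t)$ and $x$ is bounded. Hence $\Upsilon(T)\ge0$.

Now $\Upsilon(T)$ is a quadratic form in the difference of the two states at time $T$, and it is negative at $(v,0,0)$. So, near the state of the given trajectory at time $T$, the set $\mathcal S(\mathcal O)$ misses a nonempty open cone with vertex at that state. That state is therefore not a density point of $\mathcal S(\mathcal O)$. ∎

## References

[1] E. Mallada, R. A. Freeman, and A. Tang, "Distributed synchronization of heterogeneous oscillators on networks with arbitrary topology," *IEEE Trans. Control Netw. Syst.*, vol. 3, 2016. Numbering follows arXiv:1405.6467.

[2] E. Mallada and A. Tang, "Synchronization of weakly coupled oscillators: coupling, delay and topology," *J. Phys. A*, vol. 46, 505101, 2013.

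[3] D. A. Wiley, S. H. Strogatz, and M. Girvan, "The size of the sync basin," *Chaos*, vol. 16, 015103, 2006.

[4] J. Markdahl, "Synchronization on Riemannian manifolds: Multiply connected implies multistable," arXiv:1906.07452.

[5] S. Lepsveridze and S. Zhang, "Graphs with connectivity $3/4-\varepsilon$ are globally synchronizing," arXiv:2608.20010.

[6] K. P. O'Keeffe, "Below 3/4: Kuramoto networks with connectivity 0.717 are globally synchronizing," arXiv:2612.02130.

[7] A. Sarlette and R. Sepulchre, "Synchronization on the circle," arXiv:0901.2408.

[8] R. Tron, B. Afsari, and R. Vidal, "Intrinsic consensus on SO(3) with almost-global convergence," in *Proc. IEEE Conf. Decision and Control*, 2012.

[9] P. Groisman, R. Huang, and H. Vivas, "The Kuramoto model on dynamic random graphs," arXiv:2206.02642.

[10] L. Scardovi, A. Sarlette, and R. Sepulchre, "Synchronization and balancing on the $N$-torus," *Systems Control Lett.*, vol. 56, 2007.

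[11] S. Mariano, R. Bertollo, R. Postoyan, and L. Zaccarian, "Hybrid coupling rules for leaderless heterogeneous oscillators: uniform global asymptotic and finite-time synchronization," arXiv:2308.13155.

[12] P. DeLellis, M. di Bernardo, and F. Garofalo, "Novel decentralized adaptive strategies for the synchronization of complex networks," *Automatica*, vol. 45, 2009.

[13] S.-Y. Ha, S. E. Noh, and J. Park, "Synchronization of Kuramoto oscillators with adaptive couplings," *SIAM J. Appl. Dyn. Syst.*, vol. 15, 2016.

[14] J. Park, D. Poyato, and J. Soler, "Filippov trajectories and clustering in the Kuramoto model with singular couplings," arXiv:1809.04307.
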